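\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\QI}{QI}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\St}{St}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Realising all groups as quasi-isometry groups of hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every group is the quasi-isometry group of a hyperbolic geodesic metric space, which can be chosen proper if the group is countable. Heim, MacManus and Mineh had realised the countable groups, using hyperbolic spaces when the group is hyperbolic. We also characterise the quasi-isometry groups of tame proper spaces: they are exactly the groups that admit a $\sigma$-compact metrisable group topology. In the other direction, we find a finitely generated group that does not embed in the quasi-isometry group of any hyperbolic graph of bounded degree.

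Our spaces are hyperbolic fillings of flat bundles over a rigid curve.
\end{abstract}

\maketitle

\section*{Introduction}

The large-scale symmetries of a metric space $X$ form its \emph{quasi-isometry group} $\QI(X)$, whose elements are the self-quasi-isometries of $X$ modulo bounded distance. This article is concerned with the question of which groups arise in this way.

Heim, MacManus and Mineh \cite{HMM} recently proved that every countable group $G$ is isomorphic to $\QI(X)$ for uncountably many quasi-isometry classes of proper geodesic spaces $X$, and that $X$ can be chosen hyperbolic if $G$ is a hyperbolic group. They glue quaternionic hyperbolic planes in the pattern of a graph with automorphism group $G$, and control quasi-isometries through Pansu's rigidity theorem \cite{Pansu}. The resulting space is hyperbolic only when the graph is, and they observe that the method has no evident extension to uncountable groups. We remove both restrictions.

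\begin{alphtheorem}\label{thm:A}
Let $G$ be a group, and let $\kappa$ be an infinite cardinal with $|G|\le\kappa$. There are $2^\kappa$ quasi-isometry classes of hyperbolic geodesic metric spaces $X$ with $\QI(X)\cong G$. These spaces may be taken to be uniformly strongly QI-rigid, to have a coarsely dense subset of cardinality $\kappa$, and, if $\kappa=\aleph_0$, to be proper.
\end{alphtheorem}

Here \emph{strongly QI-rigid} means that every quasi-isometry is a bounded distance from an isometry. The number $2^\kappa$ is optimal, as there are only $2^\kappa$ metrics on a set of cardinality $\kappa$. In particular, there are only continuum many quasi-isometry classes of proper spaces, so most groups of cardinality continuum are not realised by a proper space. One is led to ask which groups are.

We answer this for \emph{tame} spaces, those in which a quasi-isometry close to the identity is close to it by an amount depending only on its constants. Tameness is a standard hypothesis in the study of quasi-isometry groups \cite{Dymarz,Margolis}. It holds, for example, for non-elementary hyperbolic groups and for symmetric spaces of non-compact type.

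\begin{alphtheorem}\label{thm:B}
For a group $G$, the following are equivalent:
\begin{enumerate}
\item $G\cong\QI(X)$ for some tame proper metric space $X$;
\item $G\cong\QI(X)$ for continuum many quasi-isometry classes of tame proper hyperbolic geodesic spaces $X$;
\item $G$ admits a $\sigma$-compact metrisable group topology.
\end{enumerate}
The conditions remain equivalent if $X$ is also required to be strongly QI-rigid in (1) and (2), and the topology to be locally compact in (3).
\end{alphtheorem}

Thus proper hyperbolic spaces realise all connected Lie groups, all compact metrisable groups, and the group of bi-Lipschitz homeomorphisms of any compact metric space. We do not classify the quasi-isometry groups of proper spaces that are not tame; Remark~\ref{rem:wild} shows that further groups occur there.

The spaces of \cite{HMM} have bounded geometry, whereas ours do not. For general countable groups, this loss is forced by hyperbolicity.

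\begin{alphtheorem}\label{thm:C}
There is an infinite finitely generated simple group $G$ such that, for every connected hyperbolic graph $X$ of bounded degree, every homomorphism $G\to\QI(X)$ is trivial.
\end{alphtheorem}

These results have counterparts for other kinds of symmetry. Frucht \cite{Frucht} realised finite groups as automorphism groups of graphs, and de Groot \cite{deGroot} and Sabidussi \cite{Sabidussi} did the same for all groups. De Groot also realised every group as the homeomorphism group of a metric space, by replacing the edges of a Cayley graph with rigid continua of the kind constructed in \cite{dGW}. Malicki and Solecki \cite{MS} showed that the isometry groups of proper metric spaces are exactly the locally compact second countable groups; see also \cite{Niemiec}.

Our strategy is to prescribe the boundary of $X$, and to recover $X$ by a geodesic version of the cone construction of Bonk and Schramm \cite{BS}. The boundary is a flat bundle, with one point added, over a curve that has small circles everywhere. When $G$ is discrete, this bundle is a variant of de Groot's space. In general, the topology of the curve forces homeomorphisms to preserve each fibre. We snowflake the fibres, so that boundary maps of quasi-isometries must also preserve the horizontal direction, much as happens for negatively curved solvable Lie groups \cite{Xie}. Such maps therefore commute with the holonomy. This gives the following theorem, from which the existence statements above are derived.

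\begin{alphtheorem}\label{thm:D}
Suppose that a group $G$ has a model $(F,\Sigma)$. Let $\kappa$ be an infinite cardinal such that $|\Sigma|\le\kappa$ and $F$ has a dense subset of cardinality at most $\kappa$. Then there are $2^\kappa$ pairwise non-quasi-isometric tame hyperbolic geodesic spaces $X$ with $\QI(X)\cong G$, each with a coarsely dense subset of cardinality $\kappa$. They are proper if $F$ is proper and $\kappa=\aleph_0$, and uniformly strongly QI-rigid if $G$ acts on $F$ by isometries.
\end{alphtheorem}

Models are introduced in Definition~\ref{def:model}. Roughly, a model exhibits $G$ as the centraliser of a set $\Sigma$ of homeomorphisms of a metric space $F$, taken among Lipschitz homeomorphisms. Theorem~\ref{thm:C} is proved by different means, and rests on the existence of a group of infinite twin-width, due to Bonnet, Geniet, Tessera and Thomass\'e \cite{BGTT}.

Section~\ref{sec:prelim} fixes terminology. We construct the filling in Section~\ref{sec:filling} and the curve in Section~\ref{sec:curve}. Section~\ref{sec:bundles} treats flat bundles and proves Theorem~\ref{thm:D}. In Section~\ref{sec:proof} we build models and deduce Theorems~\ref{thm:A} and~\ref{thm:B}. The proof of Theorem~\ref{thm:C} occupies Section~\ref{sec:bounded}.

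\section{Preliminaries}\label{sec:prelim}

\subsection{Metric notions}

We write $B(x;r)$ for a closed ball and $d_\infty$ for the supremum distance between maps. A map $\psi\colon X\to X'$ is a \emph{$(\lambda,c)$-quasi-isometry} if every point of $X'$ is within $c$ of its image and
\[
\lambda^{-1}d(x,y)-c\le d(\psi x,\psi y)\le\lambda d(x,y)+c\qquad(x,y\in X).
\]

\begin{definition}[Tame and rigid spaces]
A metric space $X$ is \emph{tame} if for all $\lambda,c$ there is $\mu$ such that every $(\lambda,c)$-quasi-isometry $\psi\colon X\to X$ with $d_\infty(\psi,\id)<\infty$ satisfies $d_\infty(\psi,\id)\le\mu$. It is \emph{uniformly strongly QI-rigid} if for all $\lambda,c$ there is $\mu$ such that every $(\lambda,c)$-quasi-isometry of $X$ is within $\mu$ of an isometry.
\end{definition}

Tameness is a quasi-isometry invariant. It implies that two $(\lambda,c)$-quasi-isometries at finite distance are at distance bounded in terms of $\lambda$ and $c$.

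A metric space is \emph{doubling} if, for some $N$, every ball is covered by $N$ balls of half the radius. A homeomorphism $g$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(x,y)\le t\,d(x,z)$ implies $d(gx,gy)\le\eta(t)\,d(gx,gz)$.

\subsection{Hyperbolic metric spaces}

Write $\langle a,b\rangle_w=\frac12(d(a,w)+d(b,w)-d(a,b))$. A geodesic space $X$ is \emph{$\delta$-hyperbolic} if $\langle a,c\rangle_w\ge\min\{\langle a,b\rangle_w,\langle b,c\rangle_w\}-\delta$ for all $a,b,c,w\in X$. We do not assume properness. The boundary $\partial X$ consists of the \emph{Gromov sequences}, those with $\langle a_i,a_j\rangle_w\to\infty$, two being identified if $\langle a_i,b_i\rangle_w\to\infty$. Gromov products extend to $\partial X$ by taking limits, with an ambiguity of $2\delta$. The boundary is metrised by visual metrics, in which $\xi_n\to\xi$ exactly when $\langle\xi_n,\xi\rangle_w\to\infty$.

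We use the following standard consequences of the Morse lemma.

\begin{lemma}[{\cite[\S\S5--6]{BS}}]\label{lem:standard}
Let $\psi\colon X\to X'$ be a $(\lambda,c)$-quasi-isometry of $\delta$-hyperbolic spaces. It induces a homeomorphism $\partial\psi\colon\partial X\to\partial X'$, quasisymmetric for visual metrics. The assignment $\psi\mapsto\partial\psi$ respects composition and is unchanged by bounded perturbations. Moreover, there is $K=K(\lambda,c,\delta)$ with
\[
\langle\psi a,\psi b\rangle_{\psi w}\le\lambda\langle a,b\rangle_w+K\qquad(a,b\in X\cup\partial X,\ w\in X).
\]
\end{lemma}

\section{A geodesic hyperbolic filling}\label{sec:filling}

Throughout this section, $M$ is an unbounded complete metric space. The Bonk--Schramm cone is only roughly geodesic. We want a space that is geodesic, is proper when $M$ is, and is acted on by $\Isom(M)$. We obtain one by putting Hilbert's projective metric on a convex set of Kat\v{e}tov functions.

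\begin{definition}[Filling]
Let $X(M)$ be the set of functions $f\colon M\to\R$ with $\inf f>0$ and
\[
|f(x)-f(y)|\le d(x,y)\le f(x)+f(y)\qquad(x,y\in M).
\]
For $f,g\in X(M)$, put $D(f,g)=\log\sup(f/g)+\log\sup(g/f)$. The \emph{standard points} of $X(M)$ are the functions $f_{x,s}=d(x,\cdot)+s$, where $x\in M$ and $s>0$.
\end{definition}

Fix $o\in M$. We write $\doteq$ for equality up to a universal additive constant, and $\log^+t=\log\max\{1,t\}$.

\begin{proposition}\label{prop:filling}
The space $(X(M),D)$ is geodesic and $\delta$-hyperbolic for a universal $\delta$, and it is proper if $M$ is. Every point is within $\log5$ of a standard point, and
\begin{equation}\label{eq:dist}
D(f_{x,s},f_{y,t})\doteq\log\frac{\max\{d(x,y),s,t\}^2}{st}.
\end{equation}
The boundary is $M\cup\{\infty\}$, where $M$ is open and carries its own topology, and $x_n\to\infty$ if and only if $d(o,x_n)\to\infty$. For $w=f_{u,r}$ and distinct $x,y\in M$,
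\begin{equation}\label{eq:products}
\langle x,\infty\rangle_w\doteq\log^+\frac{d(x,u)}r,\qquad
\langle x,y\rangle_w\doteq\langle x,\infty\rangle_w+\langle y,\infty\rangle_w+\log\frac r{d(x,y)}.
\end{equation}
\end{proposition}

\begin{proof}
Every $f\in X(M)$ satisfies $|f-d(o,\cdot)|\le f(o)$. Hence $f/g$ is bounded above and away from zero, and tends to $1$ at infinity. Both terms of $D$ are therefore finite and non-negative, so $D$ is a metric, within a factor $2$ of $\|\log f-\log g\|_\infty$.

The set $X(M)$ is convex. Put $h_s=(1-s)f+sg$, $a=\inf(g/f)$ and $b=\sup(g/f)$. For $s<t$, the ratio $h_t/h_s$ is an increasing function of $g/f$. Thus $D(h_s,h_t)=\ell(t)-\ell(s)$, where $\ell(s)=\log\frac{1-s+sb}{1-s+sa}$, and the segment $(h_s)$ is a reparametrised geodesic.

Suppose that $M$ is proper and $(f_n)$ is bounded. Then $\inf f_n\ge\varepsilon$ and $f_n(o)\le R$ for some $\varepsilon,R>0$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on bounded sets to some $f\in X(M)$. Since $|f_n-f|\le2R$ and $f$ tends to infinity at infinity, $f_n/f\to1$ uniformly along this subsequence. So $X(M)$ is proper.

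Given $f$, choose $x$ with $s=f(x)\le2\inf f$. Then $f\le f_{x,s}\le f+2s\le5f$, so $D(f,f_{x,s})\le\log5$. Further, $\sup(f_{y,t}/f_{x,s})=\max\{1,(d(x,y)+t)/s\}$, which gives \eqref{eq:dist}.

Set $m(f_{x,s},f_{y,t})=\max\{d(x,y),s,t\}$. For standard points $a$, $b$ and $w=f_{u,r}$, equation \eqref{eq:dist} yields
\begin{equation}\label{eq:gp}
\langle a,b\rangle_w\doteq\log\frac{m(a,w)\,m(b,w)}{r\,m(a,b)}.
\end{equation}
The function $m$ satisfies the triangle inequality, and consequently
\[
m(a,c)\,m(b,w)\le4\max\{m(a,b)\,m(c,w),\ m(b,c)\,m(a,w)\}.
\]
Indeed, by symmetry we may assume that $m(a,b)$ is the least of the four factors on the right, and then $m(a,c)\le2m(b,c)$ and $m(b,w)\le2m(a,w)$. Together with \eqref{eq:gp}, this proves hyperbolicity.

Finally, take $w=f_{o,1}$ and a sequence $a_i=f_{x_i,s_i}$. By \eqref{eq:gp}, all sequences with $m(a_i,w)\to\infty$ are Gromov sequences and define a single point $\infty$. If $m(a_i,w)\le R$ and $m(a_j,w)\ge2R$, then the fraction in \eqref{eq:gp} for $a_i,a_j$ is at most $2R$. So in any other Gromov sequence $m(a_i,w)$ is bounded, and hence $m(a_i,a_j)\to0$. This says that $s_i\to0$ and that $(x_i)$ converges in $M$. Two such sequences are equivalent exactly when their limits agree. Passing to limits in \eqref{eq:gp} gives \eqref{eq:products}, from which the description of the topology follows.
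\end{proof}

\begin{lemma}\label{lem:boundary}
Suppose that for all $x\in M$ and $r>0$ there is $z\in M$ with $d(x,z)=r$.
\begin{enumerate}
\item Every bi-Lipschitz homeomorphism of $M$, extended to fix $\infty$, is the boundary map of a quasi-isometry of $X(M)$. Every isometry of $M$ is the boundary map of an isometry.
\item Let $\psi$ be a $(\lambda,c)$-quasi-isometry of $X(M)$ such that $\varphi=\partial\psi$ fixes $\infty$. There is $H$ such that, for $x,y,z\in M$,
\begin{equation}\label{eq:wqs}
d(x,y)\le d(x,z)\ \Longrightarrow\ d(\varphi x,\varphi y)\le H\,d(\varphi x,\varphi z).
\end{equation}
\item If moreover $\varphi=\id$, then $d_\infty(\psi,\id)$ is bounded in terms of $\lambda$ and $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\varphi$ is bi-Lipschitz, then $f_{x,s}\mapsto f_{\varphi x,s}$ defines a quasi-isometry by \eqref{eq:dist}, with boundary map $\varphi$. If $\varphi$ is an isometry, this map extends to the isometry $f\mapsto f\circ\varphi^{-1}$.

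For (2), suppose that $d(x,y)\le d(x,z)=r>0$ and put $w=f_{x,r}$. By \eqref{eq:products}, the products $\langle x,\infty\rangle_w$, $\langle y,\infty\rangle_w$, $\langle z,\infty\rangle_w$ and $\langle x,z\rangle_w$ are universally bounded. Choose $w'=f_{u,r'}$ within $\log5$ of $\psi w$. By Lemma~\ref{lem:standard} and \eqref{eq:products}, there is $K=K(\lambda,c)\ge1$ with
\[
d(\varphi x,u),\ d(\varphi y,u),\ d(\varphi z,u)\le Kr',\qquad r'\le K\,d(\varphi x,\varphi z).
\]
This gives \eqref{eq:wqs} with $H=2K^2$.

If $\varphi=\id$, the same inequalities give $d(x,u)\le Kr'$, $r\le2Kr'$ and $r'\le Kr$. Hence $D(w,w')$ is bounded in terms of $K$. By the hypothesis on $M$, every standard point occurs as such a $w$, and (3) follows.
\end{proof}

\section{A rigid curve}\label{sec:curve}

We now construct a curve in the spirit of de Groot and Wille \cite{dGW}. Let $C_0=[0,1]$. Form the metric graph $C_k$ by attaching $k$ circles of length $2^{-k}$ to $C_{k-1}$ at a single point $t_k\notin\{0,1,t_1,\dots,t_{k-1}\}$. By a diagonal choice, we arrange that the points $t_k$ are dense in $\bigcup_kC_k$. Let $C$ be the completion of this union in its path metric.

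Collapsing the circles added after stage $k$ defines a $1$-Lipschitz retraction $r_k\colon C\to C_k$, which moves points by at most $2^{-k}$. So $C$ is a compact length space, and is therefore geodesic. Whenever $r_kx\ne r_ky$, we have
\[
d(x,y)=d(x,r_kx)+d(r_kx,r_ky)+d(r_ky,y).
\]
This is clear in $\bigcup_jC_j$, and extends to $C$ by continuity. It follows that $r_k$ is locally constant on $C- C_k$. In particular $r_0(C- C_0)\subseteq(0,1)$, and so $C^\circ=C-\{0,1\}$ is connected: join $x$ to $r_0x$ by a geodesic.

\begin{lemma}\label{lem:localrigid}
Every homeomorphism between open subsets of $C$ is the identity.
\end{lemma}

\begin{proof}
Define the \emph{order} of $t\in C$ to be the supremum of the number of arcs that start at $t$ and are otherwise pairwise disjoint. This is a local topological invariant. We show that $t_j$ has order $2j+2$ and that all other points have order at most $2$. As the $t_j$ are dense, this suffices.

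Let $\gamma_1,\dots,\gamma_n$ be such arcs at $t$, with $n\ge2$. Choose $k$ so that $r_k$ is non-constant on each of them. For $v\in C_k$, the set $r_k^{-1}(v)$ is closed and $r_k^{-1}(v)-\{v\}$ is open, so $r_k(\gamma_i)\subseteq\gamma_i$. Thus $r_kt$ lies on every $\gamma_i$, which forces $r_kt=t$. The sets $r_k(\gamma_i)$ are now non-degenerate path-connected subsets of $C_k$ meeting only at $t$. Hence $n$ is at most the valence of $t$ in $C_k$. The orders are therefore as claimed.
\end{proof}

\begin{definition}[Graph of curves]
Let $\Theta$ be a connected simplicial graph with directed edges. The space $T(\Theta)$ is obtained by replacing each edge $e\colon\alpha\to\beta$ with a copy $C_e$ of $C$, with $0$ attached to $\alpha$ and $1$ to $\beta$. We call the points $\alpha$ its \emph{vertices} and the sets $C_e^\circ$ its \emph{open edges}.
\end{definition}

With the path metric $d_T$, the space $T=T(\Theta)$ is complete and geodesic. Each $C_e$ is isometrically embedded, and distinct vertices are at distance at least $1$. Identifying every $C_e$ with $C$ defines a continuous map $q\colon T\to C/(0\sim1)$.

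The next lemma is an instance of the familiar fact that homotopies cannot move the wild points of a one-dimensional space; compare \cite{CC}.

\begin{lemma}\label{lem:homotopy}
Let $U\subseteq T$ be open. If $h_s\colon U\to T$ is a homotopy and $h_0$ is the inclusion, then every $h_s$ is the inclusion.
\end{lemma}

\begin{proof}
Let $S\subseteq U$ be one of the circles attached at the point $t_k$ of some $C_e$. Define $r\colon T\to S$ by $r(x)=r_k(x)$ if $x\in C_e$ and $r_k(x)\in S$, and $r(x)=t_k$ otherwise. This is a retraction which is locally constant off $S$. The map $r\circ h_s|_S$ is homotopic to $\id_S$, so it is not constant, and hence $h_s(S)$ meets $S$. Every neighbourhood of a point $t\in U$ contains such a circle, so $h_s(t)=t$ by continuity.
\end{proof}

\section{Flat bundles and their rigidity}\label{sec:bundles}

\subsection{Definition and basic properties}

\begin{definition}[Model]\label{def:model}
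A \emph{model} for a group $G$ consists of a non-empty complete metric space $(F,d_F)$, on which $G$ acts faithfully by bi-Lipschitz homeomorphisms, and a set $\Sigma$ of homeomorphisms of $F$, such that:
\begin{enumerate}
\item[(M1)] a locally Lipschitz homeomorphism of $F$ commutes with every element of $\Sigma$ if and only if it belongs to $G$;
\item[(M2)] if $\xi$ and $\xi_1$ lie in the same path component of $F$, there is a homotopy $a_s\colon F\to F$ with $a_0=\id$ and $a_1(\xi)=\xi_1$.
\end{enumerate}
\end{definition}

For the rest of this section, fix a model and a cardinal $\kappa$ as in Theorem~\ref{thm:D}. Let $\nu$ be the ordinal $\omega$ if $\kappa=\aleph_0$, and the ordinal $\kappa+\omega$ otherwise. List $\Sigma\cup\{\id\}$ as $(\sigma_\alpha)_{\alpha<\nu}$, allowing repetitions. For each subset $A\subseteq\nu$, let $\Theta_A$ be the graph on the ordinals less than $\nu$ with the following edges:
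\begin{enumerate}
\item[(E1)] $\alpha+1\to\alpha$ for all $\alpha$, and $\alpha\to\beta$ whenever $\alpha$ is a limit ordinal and $\beta<\alpha$;
\item[(E2)] $\alpha+2\to\alpha$ for all $\alpha$;
\item[(E3)] $\alpha+3\to\alpha$ for all $\alpha\in A$.
\end{enumerate}
Put $\sigma_e=\sigma_\alpha$ if $e$ is the edge $\alpha+2\to\alpha$, and $\sigma_e=\id$ for all other edges. The edges (E1) form a connected spanning subgraph, and every vertex satisfies
\begin{equation}\label{eq:rank}
\alpha=\sup\{\beta+1:\alpha\to\beta\text{ is an edge}\}.
\end{equation}
The graph $\Theta_A$ has infinite diameter, because $\nu$ ends in a copy of $\omega$. It is locally finite if $\kappa=\aleph_0$. Write $T=T(\Theta_A)$, and let $\rho=\sqrt{d_F}$ be the snowflaked metric on $F$.

\begin{definition}[Flat bundle]
The \emph{pieces} of the bundle are the spaces $F_\alpha=F\times\{\alpha\}$ with the metric $\rho$, and the spaces $F\times C_e$ with the metric
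\[
d_e\big((\xi,t),(\xi',t')\big)=\max\{\rho(\xi,\xi'),\rho(\sigma_e\xi,\sigma_e\xi')\}+d_C(t,t').
\]
Let $M=M_A$ be their union, where for each edge $e\colon\alpha\to\beta$ we identify the points $(\xi,0)$ and $(\xi,1)$ of $F\times C_e$ with $(\xi,\alpha)$ and $(\sigma_e\xi,\beta)$ respectively. Let $p\colon M\to T$ be the projection.

A \emph{string} is a finite sequence of points of $M$, with a choice of piece containing each consecutive pair. Its length is the sum of the distances in these pieces. We let $d(x,y)$ be the infimal length of a string from $x$ to $y$.
\end{definition}

\begin{lemma}\label{lem:bundle}
The function $d$ is a complete metric on $M$, with the following properties.
\begin{enumerate}
\item The map $p$ is $1$-Lipschitz. For all $x\in M$ and $r>0$, there is $z\in M$ with $d(x,z)=d_T(px,pz)=r$.
\item If $px\in C_e^\circ$ and $d(x,y)$ is less than the distance from $px$ to the vertex set, then $d(x,y)=d_e(x,y)$. In particular, $F\times C_e^\circ$ is open in $M$ and carries the product topology.
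\item If $x,y\in F_\alpha$ and $d(x,y)<\frac12$, then $d(x,y)=\rho(x,y)$.
\item If $F$ is proper and $\kappa=\aleph_0$, then $M$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $p$ is $1$-Lipschitz on each piece, and so on $M$. As $T$ is unbounded and geodesic, there is a geodesic of length $r$ starting at $px$. It passes through finitely many vertices. Lift it from $x$, keeping the $F$-coordinate constant over each edge. The endpoint $z$ of the lift satisfies (1). Statement (2) holds because a string from $x$ of the given length cannot leave $F\times C_e^\circ$.

Let $\St(\alpha)$ be the union of the vertex $\alpha$ and the open edges at $\alpha$. Define $\pi_\alpha\colon p^{-1}\St(\alpha)\to F$ by sending $(\xi,t)\in F\times C_e$ to $\xi$ if $e$ leaves $\alpha$, and to $\sigma_e\xi$ if $e$ enters $\alpha$. On each piece, $\pi_\alpha$ is $1$-Lipschitz for $\rho$. The open unit ball about $\alpha$ lies in $\St(\alpha)$. So if $d_T(px,\alpha)<\frac12$ and $d(x,y)<\frac12$, then
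\begin{equation}\label{eq:star}
\rho(\pi_\alpha x,\pi_\alpha y)\le d(x,y),\qquad d\big(x,(\pi_\alpha x,\alpha)\big)=d_T(px,\alpha).
\end{equation}
This proves (3), and (1)--(3) show that $d$ is a metric.

If $(x_n)$ is Cauchy, then $px_n$ converges to some $t\in T$. When $t$ is not a vertex, $(x_n)$ converges by (2) and the completeness of $F$. When $t=\alpha$ is a vertex, \eqref{eq:star} shows that $\pi_\alpha x_n$ converges to some $\xi$, and that $x_n\to(\xi,\alpha)$.

For (4), fix $R\in\N$ and $x_0=(\xi_0,0)\in F_0$. Strings from $x_0$ of length less than $R$ involve only a finite set $\mathcal E$ of edges. Given a compact set $L\subseteq F$, let $L'$ be its closed $R$-neighbourhood for $\rho$, and put $L^+=L'\cup\bigcup_{e\in\mathcal E}\sigma_e^{\pm1}(L')$. This set is compact. Follow such a string, recording the last vertex $\alpha$ over which it has had a point. While $\alpha$ is unchanged, the string stays over $\St(\alpha)$. From one change of $\alpha$ to the next, the coordinate $\pi_\alpha$ moves by at most $R$ and is then transformed by some $\sigma_e^{\pm1}$. There are fewer than $R$ changes. So the string ends in $\bigcup_{e\in\mathcal E}L\times C_e$, where $L$ is obtained from $\{\xi_0\}$ by applying the operation $+$ a total of $R+1$ times. This union is compact.
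\end{proof}

Each $g\in G$ commutes with every $\sigma_e$, so the maps $g\times\id$ on the pieces fit together to give a bijection $\hat g$ of $M$. If $g$ is $L$-bi-Lipschitz, then $\hat g$ is $\sqrt L$-bi-Lipschitz on each piece, and hence on $M$.

\subsection{Homeomorphisms preserve fibres}

We topologise $M\cup\{\infty\}$ as in Proposition~\ref{prop:filling}. Objects associated with a second subset $A'\subseteq\nu$ are marked with a prime.

\begin{proposition}\label{prop:fibres}
Let $\varphi\colon M\cup\{\infty\}\to M'\cup\{\infty\}$ be a homeomorphism. Then $\varphi(\infty)=\infty$, $A=A'$, and $p'\varphi=p$.
\end{proposition}

\begin{proof}
Let $E$ be the union of $\{\infty\}$, the fibres $F_\alpha$, and the fibre of $p$ containing $\varphi^{-1}(\infty)$, if there is one. Define $E'$ in the same way, using $\varphi(\infty)$. These sets are closed, and nowhere dense by Lemma~\ref{lem:bundle}(1). So the complement $W$ of $E\cup\varphi^{-1}(E')$ is open and dense. Note that $\varphi(W)$ is the corresponding set for $\varphi^{-1}$.

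Fix $x=(\xi,t)\in W$, with $t\in C_e^\circ$, and write $\varphi x=(\xi',t')$.

\begin{claim*}
If $\xi_1$ lies in the path component of $\xi$, then $p'\varphi(\xi_1,t)=t'$.
\end{claim*}

\begin{proof}[Proof of claim]
Take $a_s$ from (M2), and let $\bar a_s=a_s\times\id$ on $F\times C_e^\circ$. The track of $x$ lies in the fibre over $t$, so it misses $\varphi^{-1}(\infty)$. By compactness of $[0,1]$, there is an open neighbourhood $O$ of $x$ such that every $\bar a_s(O)$ misses $\varphi^{-1}(\infty)$. Choose an open neighbourhood $U$ of $t'$ with $\{\xi'\}\times U\subseteq\varphi(O)$. Then
\[
u\longmapsto p'\varphi\,\bar a_s\,\varphi^{-1}(\xi',u)
\]
is a homotopy $U\to T'$ starting at the inclusion. By Lemma~\ref{lem:homotopy} it is constant. Evaluate it at $u=t'$ and $s=1$.
\end{proof}

Define $h(u)=p'\varphi(\xi,u)$ near $t$, and $h'(u')=p\varphi^{-1}(\xi',u')$ near $t'$. For $u$ in a small ball about $t$, the point $\varphi(\xi,u)=(\xi'_u,h(u))$ lies in $\varphi(W)$ and over the same open edge as $\varphi x$. Balls in $T$ are path-connected, so $\xi'_u$ lies in the path component of $\xi'$. The claim, applied to $\varphi^{-1}$ at this point, gives
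\[
h'(h(u))=p\varphi^{-1}(\xi',h(u))=p\varphi^{-1}(\xi'_u,h(u))=u.
\]
Symmetrically, $hh'=\id$ near $t'$. Thus $h$ restricts to a homeomorphism between open neighbourhoods of $t$ and $t'$, and Lemma~\ref{lem:localrigid} gives $q't'=qt$. As $W$ is dense,
\begin{equation}\label{eq:q}
q'p'\varphi=qp\quad\text{on }M-\{\varphi^{-1}(\infty)\}.
\end{equation}
If $\varphi(\infty)$ belonged to $M'$, then $qp(y)$ would have a limit as $y\to\infty$. But $qp$ is surjective on the complement of any bounded set. Hence $\varphi(\infty)=\infty$.

Now let $e\colon\alpha\to\beta$ be any edge, and let $\xi\in F$. By \eqref{eq:q} and the connectedness of $C^\circ$, the map $u\mapsto p'\varphi(\xi,u)$ is the standard identification of $C_e$ with $C_{e'}$, for some edge $e'$ of $\Theta_{A'}$. Consequently, for each $y\in F_\alpha$ and each edge $\alpha\to\beta$, there is $z\in F_\beta$ such that $p'\varphi y\to p'\varphi z$ is an edge. Edges decrease ordinals, so \eqref{eq:rank} and transfinite induction give $p'\varphi y\ge\alpha$ for all $y\in F_\alpha$. The same holds for $\varphi^{-1}$, whence $p'\varphi y=\alpha$.

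It follows that $e'$ always has the same endpoints as $e$. So $\Theta_A\subseteq\Theta_{A'}$, and the graphs are equal by symmetry. Therefore $A=A'$ and $p'\varphi=p$.
\end{proof}

\subsection{Quasi-isometries of the filling}

\begin{proposition}\label{prop:horizontal}
Let $\varphi$ be a homeomorphism of $M$ that satisfies $p\varphi=p$ and \eqref{eq:wqs}. Then $\varphi=\hat g$ for a unique $g\in G$.
\end{proposition}

\begin{proof}
We first show that $\varphi$ is $H$-Lipschitz. Let $d(x,y)=r>0$. By Lemma~\ref{lem:bundle}(1), there is $z\in M$ with $d(\varphi x,\varphi z)=d_T(p\varphi x,p\varphi z)=r$. Then $d(x,z)\ge d_T(px,pz)=r$, and \eqref{eq:wqs} gives $d(\varphi x,\varphi y)\le Hr$.

Fix an edge $e$ and $\xi\in F$, and write $\varphi(\xi,u)=(b(u),u)$ for $u\in C_e^\circ$. By Lemma~\ref{lem:bundle}(2), the map $b$ is locally $H$-Lipschitz for $\rho$. That is, locally,
\[
d_F(b(u),b(u'))\le H^2d_C(u,u')^2.
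\]
Subdividing geodesics shows that $b$ is locally constant, and so constant. By continuity, $\varphi$ has the form $g_e\times\id$ on all of $F\times C_e$.

Let $g_\alpha$ be the homeomorphism of $F$ given by $\varphi|_{F_\alpha}$. For an edge $e\colon\alpha\to\beta$, the gluing rules give $g_e=g_\alpha$ and $g_\beta\sigma_e=\sigma_eg_\alpha$. The edges (E1) show that all the $g_\alpha$ are equal to a single map $g$. The edges (E2) then show that $g$ commutes with $\Sigma$. By Lemma~\ref{lem:bundle}(3), $g$ is locally Lipschitz, so $g\in G$ by (M1). Uniqueness holds since the action is faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For $A\subseteq\nu$, put $X_A=X(M_A)$. This space is geodesic and hyperbolic by Proposition~\ref{prop:filling}, and proper in the stated case by Lemma~\ref{lem:bundle}(4). The space $M_A$ has a dense subset of cardinality $\kappa$. The points $f_{x,s}$, with $x$ in this subset and $s$ rational, are coarsely dense in $X_A$. A quasi-isometry $X_A\to X_{A'}$ induces a homeomorphism of boundaries, so Proposition~\ref{prop:fibres} gives $A=A'$. We thus have $2^\kappa$ quasi-isometry classes.

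Lemma~\ref{lem:boundary} applies to $M_A$ by Lemma~\ref{lem:bundle}(1). Let $\psi$ be a quasi-isometry of $X_A$. By Proposition~\ref{prop:fibres}, the map $\partial\psi$ fixes $\infty$ and preserves each fibre. By Lemma~\ref{lem:boundary}(2) and Proposition~\ref{prop:horizontal}, it equals $\hat g$ for a unique $g\in G$. This defines a homomorphism $\QI(X_A)\to G$. It is surjective by Lemma~\ref{lem:boundary}(1), and injective by Lemma~\ref{lem:boundary}(3). The latter also shows that $X_A$ is tame.

If $G$ acts on $F$ by isometries, then $\partial\psi$ is the boundary map of an isometry $\iota$. Applying Lemma~\ref{lem:boundary}(3) to $\iota^{-1}\psi$ bounds $d_\infty(\psi,\iota)$ in terms of the constants of $\psi$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Groups as their own models}

\begin{lemma}\label{lem:selfmodel}
Let $G$ be a topological group with a complete left-invariant compatible metric, and let $S\subseteq G$ be dense. Then $F=G$, with $\Sigma$ the set of right translations by elements of $S$, is a model for the action of $G$ by left translation.
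\end{lemma}

\begin{proof}
Left translations commute with $\Sigma$. Conversely, a homeomorphism $f$ commuting with $\Sigma$ satisfies $f(s)=f(1)s$ for $s\in S$, and so is left translation by $f(1)$. For (M2), take a path $\gamma$ from $\xi$ to $\xi_1$ and put $a_s(x)=\gamma(s)\xi^{-1}x$.
\end{proof}

By a theorem of Struble \cite{Struble}, every locally compact second countable group has a proper left-invariant compatible metric. Such a group therefore has a model with $F$ proper, $\Sigma$ countable, and the action isometric.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Give $G$ the discrete topology. If $\kappa=\aleph_0$, choose a proper left-invariant metric on $G$. Otherwise, put distinct elements at distance $1$. Apply Theorem~\ref{thm:D} to the model given by Lemma~\ref{lem:selfmodel} with $S=G$.
\end{proof}

\subsection{Compact models}

For a group that is not locally compact, we use a compactification as the fibre. We make the action bi-Lipschitz by weighting the translates of a metric, as Hamenst\"adt \cite{Hamenstadt} and Choi--Kim \cite{CK} do for countable groups. The additional task is to make the metric distinguish the points of $G$ from the rest of the compactification.

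\begin{proposition}\label{prop:compactmodel}
Every $\sigma$-compact metrisable group $G$ has a model with $F$ compact and $\Sigma$ countable.
\end{proposition}

\begin{proof}
Choose a right-invariant compatible metric $d_G\le1$ and a countable dense subgroup $S=\{s_1,s_2,\dots\}$. Write $G$ as an increasing union of compact sets $K_n\ni1$, $n\ge1$, with $K_nK_m\subseteq K_{n+m}$. Define a metric on $G$ by
\[
d_Z(x,y)=\sup_{n\ge1}\ 2^{-n}\max_{g\in K_n,\ i\le n}|d_G(gx,s_i)-d_G(gy,s_i)|,
\]
and let $Z$ be the completion of $(G,d_Z)$. The functions $g\mapsto d_G(gx,s_i)$ are bounded by $1$ and are $1$-Lipschitz, so $Z$ is compact by the Arzel\`a--Ascoli theorem. The inclusion $G\to Z$ is continuous, since each $K_n$ is compact. Thus $K_n$ is closed in $Z$, and $S$ is dense in $Z$.

Left translation by $h\in K_m$ is $2^m$-Lipschitz for $d_Z$. Right translation by $s\in S$ is uniformly continuous, because $d_G(gxs,s_i)=d_G(gx,s_is^{-1})$. We obtain commuting actions on $Z$, of $G$ on the left and of $S$ on the right.

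For $k\ge1$ and $x\in Z$, put
\[
w_k(x)=\min_{n\ge1}\big(n+k\,d_Z(x,K_n)\big).
\]
Then $w_k$ is $k$-Lipschitz, $1\le w_k\le k+1$, and $w_k(1)=1$. For $h\in K_m$, we have $d_Z(hx,K_{n+m})\le2^md_Z(x,K_n)$ and $n+m\le2^mn$, so
\begin{equation}\label{eq:weights}
w_k(hx)\le2^mw_k(x).
\end{equation}
If $w_k(y)\le n$ for some $n\in\N$ and all $k$, then $d_Z(y,K_n)\le n/k$ for all $k$. Hence
\begin{equation}\label{eq:detect}
\sup_kw_k(y)<\infty\ \Longrightarrow\ y\in G.
\end{equation}

We now build these weights into a metric on the cone $F=(Z\times[0,1])/(Z\times\{0\})$. Let $J_k=[1-2^{-k},1-2^{-k-1}]$ and
\[
v(x,t)=\sum_{k\ge1}w_k(x)\,\big|J_k\cap[0,t]\big|,
\]
where $|\cdot|$ denotes length. This function is continuous and non-decreasing in $t$, and vanishes for $t\le\frac12$. It is $1$-Lipschitz in $x$, as $\sum k2^{-k-1}=1$. Thus $|v(x,t)-v(y,t)|\le2t\,d_Z(x,y)$. Put
\[
d_F\big((x,t),(y,u)\big)=|t-u|+\min\{t,u\}\,d_Z(x,y)+|v(x,t)-v(y,u)|.
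\]
The first two terms define a metric on the cone because $d_Z\le1$, and so $d_F$ is a compatible metric. For $t\le u$, it is within a factor $3$ of
\[
(u-t)+t\,d_Z(x,y)+\big(v(y,u)-v(y,t)\big).
\]
By \eqref{eq:weights}, an element of $K_m$ multiplies each of these three terms by at most $2^m$. So $G$ acts on $F$ faithfully and by bi-Lipschitz homeomorphisms. As $F$ is contractible, (M2) holds.

Let $\Lambda$ be the group of increasing piecewise linear homeomorphisms of $[0,1]$ with rational break points and slopes. Let $\Sigma$ consist of the maps $(x,t)\mapsto(xs,\theta t)$ with $s\in S$ and $\theta\in\Lambda$. Clearly $G$ commutes with $\Sigma$.

Conversely, let $f$ be a locally Lipschitz homeomorphism commuting with $\Sigma$. By compactness, $f$ is $L$-Lipschitz for some $L$. The level $Z\times\{\frac12\}$ consists of the points that are fixed by the stabiliser of $\frac12$ in $\Lambda$ but not by all of $\Lambda$. Hence $f(1,\frac12)=(y,\frac12)$ for some $y\in Z$. Since $\Lambda$ is transitive on the rationals in $(0,1)$, continuity gives $f(s,t)=(ys,t)$ for all $s\in S$ and $t\in[0,1]$. The Lipschitz condition at the endpoints of $\{1\}\times J_k$ reads
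\[
(1+w_k(y))\,|J_k|\le2L\,|J_k|.
\]
So $y\in G$ by \eqref{eq:detect}, and $f$ agrees with the action of $y$ on a dense set. This proves (M1).
\end{proof}

\subsection{A topology on the quasi-isometry group}

For tame spaces, Whyte's notion of coarse convergence topologises groups of uniform quasi-isometries; see \cite{Dymarz,Margolis}. We need a version for the whole of $\QI(X)$.

\begin{proposition}\label{prop:converse}
If $X$ is a tame proper metric space, then $\QI(X)$ admits a $\sigma$-compact metrisable group topology.
\end{proposition}

\begin{proof}
Replace $X$ with a maximal $1$-separated subset. Balls are now finite, and quasi-isometries are Lipschitz. Fix $o\in X$. Let $Q_n$ be the set of pairs $(f,f')$ of $n$-Lipschitz self-maps of $X$ that move $o$ by at most $n$, and for which $ff'$ and $f'f$ are within $n$ of the identity. Under pointwise convergence, $Q_n$ is compact and metrisable. Let $K_n$ be its image in $\QI(X)$ under $(f,f')\mapsto[f]$. The sets $K_n$ increase and exhaust $\QI(X)$.

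By tameness, there is $\mu_n$ such that two elements $(f,f')$ and $(g,g')$ of $Q_n$ have the same image exactly when $d_\infty(f,g)\le\mu_n$. This is a closed condition, so $K_n$ is compact and metrisable in the quotient topology. The inclusions $K_n\to K_{n+1}$, inversion on $K_n$, and multiplication $K_n\times K_n\to K_m$ for suitable $m$ are all continuous, as they lift to continuous maps of the spaces $Q_n$.

Give $\QI(X)$ the inductive limit topology. An inductive limit of an increasing sequence of compact Hausdorff spaces is Hausdorff, and its square is the inductive limit of their squares \cite{FST}. So $\QI(X)$ is a Hausdorff topological group.

Each $K_n-\{1\}$ is $\sigma$-compact, so we may write $\QI(X)-\{1\}=\bigcup_jL_j$ with $L_j$ compact. Inductively choose symmetric open neighbourhoods $U_j$ of $1$ with $U_j\cap L_j=\emptyset$, $U_{j+1}^2\subseteq U_j$, and $gU_{j+1}g^{-1}\subseteq U_j$ for all $g\in K_j$. The last condition can be met because $K_j$ is compact. The $U_j$ form a base at the identity for a coarser Hausdorff group topology. This topology is still $\sigma$-compact, and it is metrisable by the Birkhoff--Kakutani theorem.
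\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It is clear that (2) implies (1), and (1) implies (3) by Proposition~\ref{prop:converse}. Proposition~\ref{prop:compactmodel} and Theorem~\ref{thm:D} show that (3) implies (2).

Suppose that the topology in (3) is also locally compact. It is second countable, so Lemma~\ref{lem:selfmodel} and Struble's theorem provide a proper model with isometric action and $\Sigma$ countable. Theorem~\ref{thm:D} then gives strongly QI-rigid spaces. Conversely, let $X$ be tame, proper and strongly QI-rigid. Then $\Isom(X)$ is locally compact and second countable under pointwise convergence, and it surjects onto $\QI(X)$. By tameness, the kernel has the form $\{g:d_\infty(g,\id)\le\mu\}$, and so is closed. The quotient topology on $\QI(X)$ is locally compact, $\sigma$-compact and metrisable.
\end{proof}

\begin{remark}\label{rem:wild}
Tameness cannot be omitted from Theorem~\ref{thm:B}. Consider
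\[
X=\{j\cdot4^{n^2}:n\ge1,\ j=1,2,3\}\subseteq\R.
\]
A quasi-isometry changes large elements of $X$ by a bounded ratio, so it permutes the $n$th triple for all large $n$. Any sequence of such permutations is bi-Lipschitz. Hence $\QI(X)\cong\prod_nS_3/\bigoplus_nS_3$. For $I\subseteq\N$, the elements supported on $I$ form the centraliser of those supported off $I$. Modulo finite sets, there is a strictly decreasing $\omega_1$-sequence of subsets of $\N$. So any Hausdorff group topology on $\QI(X)$ has a strictly decreasing $\omega_1$-sequence of closed sets, and is not second countable.
\end{remark}

\section{Hyperbolic graphs of bounded degree}\label{sec:bounded}

We prove Theorem~\ref{thm:C} in two steps. First we find a group with no non-trivial quasisymmetric action on a compact doubling space. Then we extract such an action from a homomorphism to $\QI(X)$.

\subsection{Orders on doubling spaces}

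\begin{definition}[Grid]
Let $<$ and $<'$ be total orders on a set. A \emph{$k$-grid} is a family of points $(x_{ij})_{1\le i,j\le k}$ such that $x_{ij}<x_{i'j'}$ whenever $i<i'$, and $x_{ij}<'x_{i'j'}$ whenever $j<j'$. Its \emph{rows} are obtained by fixing $i$, and its \emph{columns} by fixing $j$. A permutation $g$ of a totally ordered set \emph{has a $k$-grid} if the order and its pullback under $g$ have one.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1 and \S5]{BGTT}}]\label{thm:tww}
There is a finitely generated group $B$ such that, for every total order on $B$, some left translation has a $k$-grid for every $k$.
\end{theorem}

This combines two results of \cite{BGTT}: the construction, based on work of Osajda \cite{Osajda}, of a group of infinite twin-width, and the characterisation of finite twin-width by the existence of an order in which each translation avoids some pattern. A permutation with no $k$-grid avoids every pattern that has one. Right translations are used in \cite{BGTT}, which is equivalent by inversion.

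\begin{lemma}\label{lem:order}
Every compact doubling space $Z$ has a total order such that each quasisymmetric homeomorphism of $Z$ has no $k$-grid for some $k$.
\end{lemma}

\begin{proof}
Scale so that $\diam Z\le1$. For $n\ge0$, let $V_n$ be a maximal $2^{-n}$-separated set. Assign to each point of $V_{n+1}$ a parent in $V_n$ within distance $2^{-n}$. By a diagonal argument, each $x\in Z$ is the limit of a sequence $x_n\in V_n$ in which $x_n$ is the parent of $x_{n+1}$. Choose one such sequence for each $x$, and note that $d(x,x_n)\le2^{1-n}$. Order each $V_n$ arbitrarily, and order $Z$ lexicographically by these sequences. For $v\in V_n$, the set $\{x:x_n=v\}$ is an interval contained in $B(v;2^{1-n})$. The doubling property therefore gives the following.
\begin{enumerate}
\item[$(*)$] For each $\varepsilon>0$ there is $N$ such that every $Y\subseteq Z$ is covered by $N$ intervals of diameter at most $\varepsilon\diam Y$.
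\end{enumerate}

Call an order \emph{$N$-adapted} if every ball $B(x;r)$ is covered by at most $N$ intervals contained in $B(x;2r)$. By $(*)$, our order is $N$-adapted for some $N$.

Let $g$ be $\eta$-quasisymmetric, and put $Y=g(B(x;r))$. If $y,y'\in B(x;r)$ and $z\notin B(x;2r)$, then $d(y,y')\le2d(y,z)$. It follows that $\diam Y\le2\eta(2)\,d(gy,gz)$. So any set of diameter at most $\diam Y/(4\eta(2))$ that meets $Y$ lies in $g(B(x;2r))$. By $(*)$, the pullback of the order under $g$ is also $N$-adapted, after enlarging $N$. We may further assume that every ball of radius $2r$ is covered by $N$ balls of radius $r/2$.

Suppose that the two orders have a $k$-grid with $k>2N$. Call a ball \emph{heavy} if it meets more than $2N$ rows or more than $2N$ columns. Heavy balls exist and their radii are bounded away from zero. So there is a heavy ball $B(x;r)$ such that no ball of radius $r/2$ is heavy. By symmetry, suppose that it meets more than $2N$ rows. One of the $N$ intervals of the first order covering it meets three rows, and therefore contains an entire row. Hence $B(x;2r)$ meets all $k$ columns. Covering this ball by $N$ balls of radius $r/2$ gives $k\le2N^2$.
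\end{proof}

To combine these two results, we need actions in which $B$ has orbits that are free on large finite subsets. We force this by small cancellation.

\begin{lemma}\label{lem:sc}
There is a finitely generated simple group $G$ containing an involution $z$ and copies $B_1,B_2,B_3$ of $B$, such that $z\in\langle a,b,c\rangle$ for all non-trivial $a\in B_1$, $b\in B_2$ and $c\in B_3$.
\end{lemma}

\begin{proof}
Enumerate these triples as $(a_j,b_j,c_j)$, $j\ge1$. In $B_1*B_2*B_3*\langle z\mid z^2\rangle$, consider the words
\[
R_j=z\prod_{i=100j+1}^{100j+100}(a_jb_j)^ia_jc_j.
\]
The syllable length of $R_j$ exceeds $20000j$. In the cyclic words $R_j$, the numbers of $B_2$-syllables between consecutive $B_3$-syllables are the exponents $i$, and these are all distinct. So a subword with three $B_3$-syllables determines its relator, position and orientation. A piece of $R_j$, in the sense of small cancellation theory, thus has at most two $B_3$-syllables apart from its end syllables. Its length is less than $2000j$.

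The symmetrised set of relators therefore satisfies $C'(1/6)$ over the free product, and each free factor embeds in the quotient \cite[\S V.9]{LS}. This quotient is countable, so it embeds in a finitely generated simple group \cite{Hall}.
\end{proof}

\begin{proposition}\label{prop:noaction}
Every action of the group $G$ of Lemma~\ref{lem:sc} by quasisymmetric homeomorphisms on a compact doubling space $Z$ is trivial.
\end{proposition}

\begin{proof}
A non-trivial action is faithful, as $G$ is simple. Suppose that each $B_i$ has a finite set of non-trivial elements whose fixed sets cover $Z$. Then every point is fixed by a non-trivial element of each $B_i$, and hence by $z$, a contradiction. So some $B_i$, which we identify with $B$, has no such finite set.

Exhaust $B$ by finite sets $P_n$. We can now choose $x_n\in Z$ such that $b\mapsto bx_n$ is injective on $P_n$. Pull back the order of Lemma~\ref{lem:order} to $P_n$ along this map. The limit of these orders along a non-principal ultrafilter is a total order on $B$. A $k$-grid $(y_{ij})$ for left translation by $b$ involves only finitely many comparisons. So, for some $n$, the points $y_{ij}x_n$ form a $k$-grid for the action of $b$ on $Z$. Thus $k$ is bounded in terms of $b$, contradicting Theorem~\ref{thm:tww}.
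\end{proof}

\subsection{Passing to a boundary}

A non-trivial element of $\QI(X)$ may act trivially on $\partial X$. We get around this by moving the basepoint, with the help of the following observation.

\begin{lemma}\label{lem:involution}
For all $\lambda,c,\delta$ there is $R$ with the following property. Let $\psi$ be a $(\lambda,c)$-quasi-isometry of a $\delta$-hyperbolic space with $d_\infty(\psi^2,\id)\le c$. If $\partial\psi$ fixes the endpoint $\xi$ of a geodesic ray $\gamma$, then $d(\gamma(t),\psi\gamma(t))\le R$ for all large $t$.
\end{lemma}

\begin{proof}
All bounds below depend only on $\lambda$, $c$ and $\delta$. Put $x=\gamma(t)$ and $y=\psi x$. The quasi-geodesic ray $\psi\gamma$ ends at $\xi$. So, by the Morse lemma, $y$ is a bounded distance from $\gamma$ once $t$ is large. Hence one of $\langle x,\xi\rangle_y$ and $\langle y,\xi\rangle_x$ is bounded. The map $\psi$ fixes $\xi$ and interchanges $x$ and $y$ up to distance $c$, so both are bounded by Lemma~\ref{lem:standard}. Their sum is $d(x,y)$, up to a bounded error.
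\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $G$ be as in Lemma~\ref{lem:sc}. Being simple and finitely generated, $G$ is generated by a finite set $S$ of conjugates of $z$. Suppose that $G\to\QI(X)$ is non-trivial, where $X$ is a $\delta$-hyperbolic graph of bounded degree. Represent each $s\in S$ by a $(\lambda,c)$-quasi-isometry $\psi_s$ of the vertex set with $d_\infty(\psi_s^2,\id)\le c$. The function
\[
\Delta(x)=\max_{s\in S}d(x,\psi_sx)
\]
is Lipschitz and unbounded.

Fix a vertex $o$, and take $R\ge\Delta(o)$ as in Lemma~\ref{lem:involution}. Choose vertices $y_n$ with $\Delta(y_n)\to\infty$. Let $x_n$ be the last vertex with $\Delta(x_n)\le R$ on a geodesic from $o$ to $y_n$. Then $d(x_n,y_n)\to\infty$.

Let $Y$ be an ultralimit of the pointed graphs $(X,x_n)$. It is a connected $\delta$-hyperbolic graph with the same degree bound. Since $\Delta(x_n)\le R$, each $\psi_s$ induces a $(\lambda,c)$-quasi-isometry of $Y$. Any word in the $\psi_s$ that is within $r$ of the identity on $X$ is within $r$ of the identity on $Y$. So we obtain a homomorphism $G\to\QI(Y)$.

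The segments $[x_n,y_n]$ converge to a geodesic ray $\gamma$ in $Y$. At every vertex of $\gamma$ after the first, some $\psi_s$ has displacement greater than $R$. By Lemma~\ref{lem:involution}, some generator must move the endpoint of $\gamma$. Thus $G$ acts non-trivially on $\partial Y$, by quasisymmetric homeomorphisms of a visual metric. The boundary of a hyperbolic graph of bounded degree is compact and doubling \cite[Theorem 9.2]{BS}. This contradicts Proposition~\ref{prop:noaction}.
\end{proof}

\end{document}
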